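\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\matr}{\R^{3\times3}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Whom}{\widetilde W^1_{\mathrm{hom}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_\Omega}
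\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of high-contrast homogenization]
{A short proof of a homogenization theorem\\
for high-contrast elastoplastic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Davoli, Gavioli, and Pagliari computed the $\Gamma$-limit of the stored energy
of a periodic composite in finite-strain elastoplasticity, made of a stiff
matrix and very soft inclusions. We give a short and direct proof of their
theorem. Both the lower and the upper bound follow from a comparison with
Dirichlet problems on a grid of small cubes, each containing many periods. We
use no two-scale convergence, unfolding, measurable selection, or earlier
homogenization theorem. The assumption that the domain of the hardening is
geodesically convex turns out to be unnecessary.

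\medskip\noindent
{\it 2020 Mathematics Subject Classification:} 49J45; 74C15; 74Q05.

\smallskip\noindent
{\it Keywords and phrases:} homogenization, high-contrast,
$\Gamma$-convergence, quasiconvexity, finite-strain elastoplasticity.
\end{abstract}

\maketitle

{\parskip=0em \tableofcontents}

\section{Introduction}\label{sec:intro}

This note deals with the effective energy of an elastoplastic body
$\Omega\subset\R^3$ that consists of a stiff matrix $\Omega^1_\eps$ and of soft
inclusions $\Omega^0_\eps$, arranged with a small period $\eps$. A state of the
body is described by a deformation $y$ and by a plastic strain $P$ with
determinant one. Its elastic strain is $\nabla yP^{-1}$, and its stored energy is
\begin{equation}\label{eq:Jeps}
\cJ_\eps(y,P)\coloneqq
\int_{\Omega^0_\eps}W^0_\eps(\eps\nabla yP^{-1})\dd x
+\int_{\Omega^1_\eps}W^1(\nabla yP^{-1})\dd x
+\io\big[H(P)+|\nabla P|^q\big]\dd x .
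\end{equation}
Here $W^0_\eps$ and $W^1$ are elastic densities, in general not convex, $H$
describes hardening, and $q>3$. Because of the factor $\eps$ in the first
integral, a bound on the energy gives no uniform bound on $\nabla y$ in the
inclusions.

Energies with such a degeneracy arise in double-porosity problems, see
\cite{BCP} and the recent lecture notes \cite[Section~8]{Br26}. They were
studied in nonlinear elasticity by {\sc Cherdantsev \& Cherednichenko}
\cite{CC}, and under general differential constraints in \cite{DKP}. The
$\Gamma$-limit of \eqref{eq:Jeps} was found by {\sc Davoli, Gavioli \& Pagliari}
\cite[Theorem~2.7]{DGP}. Their result is Theorem~\ref{stm:main} below, and our
contribution is a simpler proof of it.

The argument in \cite{DGP} is the only earlier one known to us. It separates
the two phases by means of two-scale compactness and of an extension operator
that acts up to $\partial\Omega$ and preserves equiintegrability. The soft phase
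is then treated by periodic unfolding and a measurable selection. For the stiff
phase it invokes a variant of the main theorem of \cite{DGP1}, which rests on
integral representation, on a fundamental estimate built from Finsler geodesics
in $\SL(3)$, and on the homogenization theorems in \cite{BrDFr}.

Our proof runs as follows. We divide $\Omega$ into cubes of side $r$, with
$\eps\ll r\ll1$, and we replace the limit fields $\nabla y$ and $P$ by constants
on each cube. For perturbations that vanish on the faces of the cubes, the least
stiff energy is a Riemann sum of cell problems. A single cut-off reduces the
lower bound to such perturbations, in both phases at once. In the soft phase we
then apply the quasiconvexity inequality to a \emph{whole} cube, matrix
included, and subtract the contribution of the matrix, which is known because
the perturbation vanishes there. For the upper bound we place almost minimizers
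side by side and leave $P$ unchanged. Plastic strains are never interpolated, so
the geometry of $\SL(3)$ plays no role.

Besides basic facts on Sobolev spaces, we quote three classical results: the
decomposition lemma of \cite{FMP}, the interior extension theorem of
\cite{ACDP}, and Dacorogna's formula \cite{Dac}. Versions of all three are also
used in \cite{DGP}. Several ideas are borrowed as well. The cell formula on
large cubes and the tiling argument for it go back to {\sc Braides} \cite{Br85}
and {\sc M\"uller} \cite{Mu}. Freezing coefficients and cutting off on small
cubes are standard in semicontinuity and homogenization, see \cite{AF,Mu}, and
cubes made of many periods are used for high-contrast lattice energies in
\cite{BCP2}. The plastic strain is treated as a perturbation in the
identification of the limit density in \cite{DGP1}. Finally, we follow
\cite{CC,DKP,DGP} in writing a deformation as an extension plus a remainder, and
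in using equiintegrability to pass from $W^0_\eps$ to its limit.

\subsection*{Outline of the paper}
Section~\ref{sec:math} contains the hypotheses and the statement, and
Section~\ref{sec:pre} the quoted results and some elementary estimates. The
grids are introduced in Section~\ref{sec:grid}. In Section~\ref{sec:elastic} we
prove the two bounds for the elastic energy, from which the theorem is deduced
in Section~\ref{sec:conclusions}.

\section{Mathematical setting and results}\label{sec:math}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain, and put
$d(x)\coloneqq\dist(x,\R^3\setminus\Omega)$. We write $|A|$ for the Lebesgue
measure of a set $A$, $\chi_A$ for its characteristic function, and
$\|\cdot\|_2$ for the norm of $L^2(\Omega)$. The group of $3\times3$ matrices
with determinant one is $\SL(3)$. Along a sequence $\eps_k\to0$ we abbreviate
the subscript $\eps_k$ to $k$. Constants $C$ may change from line to line, but
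never depend on $k$.

Let $Q\coloneqq(0,1)^3$, and let $E^1\subset\R^3$ be a nonempty, connected, open
set with Lipschitz boundary that is invariant under translations in $\Z^3$. Set
\[
Q^1\coloneqq Q\cap E^1,\qquad Q^0\coloneqq Q\setminus\overline{Q^1},\qquad
\theta_i\coloneqq|Q^i|\quad(i=0,1).
\]
The set $Q^0$ may reach $\partial Q$, so that soft fibers are allowed. Fix
$\lambda>0$. We let $\Omega^0_\eps$ be the union of those sets $\eps(t+Q^0)$,
$t\in\Z^3$, that lie in $\Omega$ at distance greater than $\lambda\eps$ from
$\partial\Omega$, and we put
$\Omega^1_\eps\coloneqq\Omega\setminus\overline{\Omega^0_\eps}$ and
$\chi^i_\eps\coloneqq\chi_{\Omega^i_\eps}$. Since $|\partial E^1|=0$, we have
$\theta_0+\theta_1=1$ and
\begin{equation}\label{eq:geom}
\chi^0_\eps+\chi^1_\eps=1\ \text{ a.e.\ in }\Omega,\qquad
\chi^1_\eps=\chi_{\eps E^1}\ \text{ a.e.\ in }\{d>(\lambda+\sqrt3)\eps\}.
\end{equation}

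We assume that there are constants $c_1,c_2,c_3>0$ for which the following
holds, where $W$ stands for $W^1$ and for each $W^0_\eps$.
\begin{enumerate}[label=\textbf{E\arabic*:},ref={E\arabic*}]
\item\label{E1} $c_1|F|^2\le W(F)\le c_2(1+|F|^2)$ for all $F\in\matr$.
\item\label{E2} $|W(F)-W(F')|\le c_3(1+|F|+|F'|)|F-F'|$ for all $F,F'\in\matr$.
\item\label{E3} $W^0_\eps$ converges pointwise to a function $W^0$ as $\eps\to0$.
\end{enumerate}
Then $W^0$ satisfies \ref{E1} and \ref{E2} too. On the hardening we require:
\begin{enumerate}[label=\textbf{H:},ref={H}]
\item\label{H} $H$ is finite exactly on a compact set $K\subset\SL(3)$, where it
is nonnegative and continuous.
\end{enumerate}
Given $q>3$, the functional $\cJ_\eps$ is defined by \eqref{eq:Jeps} on
$W^{1,2}(\Omega;\R^3)\times W^{1,q}(\Omega;K)$, and it equals $+\infty$ on the
rest of $L^2(\Omega;\R^3)\times L^q(\Omega;\SL(3))$.

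\begin{definition}[{\cite[Definition~2.4]{DGP}}]\label{def:ext}
Let $\eps_k\to0$ and $y_k,y\in W^{1,2}(\Omega;\R^3)$. Then $y_k\to y$ \emph{in
the sense of extensions} if $\sup_k\|y_k\|_2<+\infty$ and there are maps
$\tilde y_k\wto y$ in $W^{1,2}(\Omega;\R^3)$ with $\tilde y_k=y_k$ a.e.\ in
$\Omega^1_k$.
\end{definition}

For $F\in\matr$, $G\in\SL(3)$, and $\ell>0$ we define
\begin{align*}
\cQ'W^0(F,G)&\coloneqq\inf\bigg\{\int_QW^0\big((F+\nabla\psi)G\big)\dd z:
\psi\in W^{1,2}_0(Q;\R^3)\bigg\},\\
m_\ell(F,G)&\coloneqq\inf\bigg\{\frac1{\ell^3}\int_{\ell Q\cap E^1}
W^1\big((F+\nabla\phi)G^{-1}\big)\dd z:\phi\in W^{1,2}_0(\ell Q;\R^3)\bigg\}.
\end{align*}

\begin{theorem}\label{stm:main}
Assume \ref{E1}--\ref{E3} and \ref{H}. Then
$\Whom\coloneqq\lim_{\ell\to+\infty}m_\ell$ exists on $\matr\times K$. For
$(y,P)\in W^{1,2}(\Omega;\R^3)\times W^{1,q}(\Omega;K)$ let
$\cJ(y,P)\coloneqq\cJ^0(P)+\cJ^1(y,P)$, where
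\begin{align*}
\cJ^0(P)&\coloneqq\theta_0\io\big[\cQ'W^0(0,P^{-1})+H(P)\big]\dd x,\\
\cJ^1(y,P)&\coloneqq\io\big[\Whom(\nabla y,P)+\theta_1H(P)+|\nabla P|^q\big]\dd x,
\end{align*}
and let $\cJ\coloneqq+\infty$ elsewhere. Then $\cJ$ is the $\Gamma$-limit of
$\cJ_\eps$. That is, for every sequence $\eps_k\to0$ and every
$(y,P)\in W^{1,2}(\Omega;\R^3)\times L^q(\Omega;\SL(3))$:
\begin{enumerate}
\item if $y_k\to y$ in the sense of extensions and $P_k\to P$ uniformly, then
\[\cJ(y,P)\le\liminf_{k\to+\infty}\cJ_k(y_k,P_k);\]
\item there exist $y_k\to y$ in the sense of extensions and $P_k\to P$ uniformly
such that
\[\limsup_{k\to+\infty}\cJ_k(y_k,P_k)\le\cJ(y,P).\]
\end{enumerate}
\end{theorem}

If $y\in L^2(\Omega;\R^3)$ is not in $W^{1,2}(\Omega;\R^3)$, no sequence
converges to it in the sense of extensions, and the $\Gamma$-limit is $+\infty$
by the usual convention.

\begin{remark}
Conditions \ref{E1}--\ref{E3} are the five elastic hypotheses of \cite{DGP}.
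Condition \ref{H} is weaker than the hardening hypotheses there, which also ask
that $H$ be Lipschitz on $K$ and that $K$ be a geodesically convex neighborhood
of the identity for a Finsler structure.
\end{remark}

\section{Preliminaries}\label{sec:pre}

\subsection{Decomposition and extension}
A sequence $\{X_k\}$ in $L^2(\Omega)$ is \emph{$2$-equiintegrable} if
$\sup_k\int_{\{|X_k|>R\}}|X_k|^2\dd x\to0$ as $R\to+\infty$. In that case it is
bounded in $L^2$, and $\int_{N_k}|X_k|^2\dd x\to0$ whenever $|N_k|\to0$. The
property is preserved by adding a sequence that converges in $L^2$.

\begin{lemma}[{\cite[Lemma~1.2]{FMP}}]\label{stm:FMP}
Every bounded sequence in $W^{1,2}(\Omega;\R^m)$ has a subsequence $\{u_k\}$ for
which there are $\bar u_k\in W^{1,2}(\Omega;\R^m)$ such that
$\{\nabla\bar u_k\}$ is $2$-equiintegrable and $|\{\bar u_k\ne u_k\}|\to0$.
\end{lemma}

\begin{lemma}[{\cite[Theorem~2.1]{ACDP}}]\label{stm:ACDP}
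There is $\kappa>0$, depending only on $E^1$, such that for every $\eps>0$ and
$u\in W^{1,2}(\Omega\cap\eps E^1;\R^3)$ there exists
$\hat u\in W^{1,2}_{\rm loc}(\Omega;\R^3)$ with $\hat u=u$ a.e.\ in
$\Omega\cap\eps E^1$ and
\[
\int_{\{d>\kappa\eps\}}|\nabla\hat u|^2\dd x
\le\kappa\int_{\Omega\cap\eps E^1}|\nabla u|^2\dd x .
\]
\end{lemma}

\subsection{The quasiconvex envelope}
Let $W$ satisfy \ref{E1}--\ref{E2}. Its quasiconvex envelope $\cQ W$ is
continuous and quasiconvex, and $0\le\cQ W\le W$. For every bounded open set $D$
with $|\partial D|=0$ and every $G\in\SL(3)$ we have
\begin{align}
|D|\,\cQ W(0)&=\inf\bigg\{\int_DW(\nabla\psi\,G^{-1})\dd x:
\psi\in W^{1,2}_0(D;\R^3)\bigg\},\label{eq:Dac}\\
|D|\,\cQ W(0)&\le\int_D\cQ W(\nabla\psi\,G^{-1})\dd x
\qquad\text{for all }\psi\in W^{1,2}_0(D;\R^3).\label{eq:qc}
\end{align}
When $G$ is the identity, these are Dacorogna's formula \cite[Theorem~6.9]{Dac}
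and the definition of quasiconvexity; test functions in $W^{1,2}_0$ are allowed
by density and quadratic growth. The general case follows by writing
$\psi(x)=\varphi(Gx)$ with $\varphi\in W^{1,2}_0(GD;\R^3)$. In particular, the
elastic density in $\cJ^0$ is a constant:
\begin{equation}\label{eq:mu}
\cQ'W^0(0,G^{-1})=\cQ W^0(0)\eqqcolon\mu\qquad\text{for all }G\in\SL(3).
\end{equation}

\subsection{Continuity estimates and the cell formula}
The map $G\mapsto G^{-1}$ is bounded and Lipschitz on the compact set $K$.
Hence, if $W$ satisfies \ref{E1}--\ref{E2}, then for all $X,\bar X\in\matr$ and
$G,\bar G\in K$
\begin{gather}
C^{-1}|X|^2\le W(XG^{-1})\le C(1+|X|^2),\label{eq:growth}\\
|W(XG^{-1})-W(\bar X\bar G^{-1})|
\le C(1+|X|+|\bar X|)\big(|X-\bar X|+|X||G-\bar G|\big).\label{eq:lip}
\end{gather}

\begin{lemma}\label{stm:perturb}
Let $\{X_k\}$ be bounded in $L^2(\Omega;\matr)$, and let
$G_k,\bar G_k\colon\Omega\to K$ be measurable.
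\begin{enumerate}
\item If $\|X_k-\bar X_k\|_2\to0$ and $G_k-\bar G_k\to0$ uniformly, then, both
for $W_k=W^1$ and for $W_k=W^0_k$, we have
$W_k(X_kG_k^{-1})-W_k(\bar X_k\bar G_k^{-1})\to0$ in $L^1(\Omega)$.
\item If $\{X_k\}$ is $2$-equiintegrable, then
$W^0_k(X_kG_k^{-1})-W^0(X_kG_k^{-1})\to0$ in $L^1(\Omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) follows from \eqref{eq:lip} and the Cauchy--Schwarz inequality. By
\ref{E2} and \ref{E3}, $W^0_k\to W^0$ locally uniformly. So, for each $R$, the
difference in (2) tends to zero uniformly on $\{|X_k|\le R\}$. By
\eqref{eq:growth}, its $L^1$ norm on $\{|X_k|>R\}$ is small for large $R$,
uniformly in $k$.
\end{proof}

\begin{lemma}\label{stm:cell}
On $\matr\times K$ we have $0\le m_\ell(F,G)\le C(1+|F|^2)$, and $m_\ell$
converges locally uniformly as $\ell\to+\infty$ to a continuous function $\Whom$.
\end{lemma}

\begin{proof}
The bound follows by testing with $\phi=0$. Fix $s>0$. The cube $\ell Q$
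contains $\lfloor\ell/\lceil s\rceil\rfloor^3$ disjoint integer translates of
$sQ$. Copying a test function for $m_s(F,G)$ on each of them, and extending by
zero, we find
\[
\limsup_{\ell\to+\infty}m_\ell(F,G)
\le m_s(F,G)+C(1+|F|^2)\big(1-s^3/\lceil s\rceil^3\big).
\]
Taking the lower limit as $s\to+\infty$ proves pointwise convergence.

In the definition of $m_\ell(F,G)$ it is enough to consider those $\phi$ whose
energy does not exceed that of $0$. By \eqref{eq:growth} they satisfy
$\ell^{-3}\int_{\ell Q\cap E^1}|F+\nabla\phi|^2\dd z\le C(1+|F|^2)$. Using them
as test functions for $m_\ell(\bar F,\bar G)$, we obtain from \eqref{eq:lip}
\[
m_\ell(\bar F,\bar G)\le m_\ell(F,G)+C_R\big(|F-\bar F|+|G-\bar G|\big)
\qquad\text{if }|F|,|\bar F|\le R,
\]
with $C_R$ independent of $\ell$. Thus the functions $m_\ell$ are locally
equi-Lipschitz, and the lemma follows.
\end{proof}

\section{Localization on a grid}\label{sec:grid}

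Fix $\eps_k\to0$. By a \emph{mesoscale} we mean a sequence $r_k=n_k\eps_k$,
where the $n_k$ are positive integers, $n_k\to+\infty$, and $r_k\to0$. The
corresponding \emph{grid cubes} are the open cubes $r_k(t+Q)$, $t\in\Z^3$. Let
$\cA_k$ be the finite family of grid cubes contained in $\{d>3r_k\}$, let $U_k$
be their union, and set
\[
V_k\coloneqq\big\{w\in W^{1,2}(\Omega;\R^3):
w|_A\in W^{1,2}_0(A;\R^3)\text{ for all }A\in\cA_k,\
w=0\text{ a.e.\ in }\Omega\setminus U_k\big\}.
\]
Almost every point of $\{d>5r_k\}$ lies in $U_k$, so
$|\Omega\setminus U_k|\to0$. Our statements are asymptotic, and we always take
$k$ large. Then \eqref{eq:geom} gives
\begin{equation}\label{eq:periodic}
\chi^1_k=\chi_{\eps_kE^1}\ \text{ a.e.\ in }\{d>r_k\},\qquad
|U_k\cap\Omega^1_k|=\theta_1|U_k|.
\end{equation}

Let $(y,P)\in W^{1,2}(\Omega;\R^3)\times W^{1,q}(\Omega;K)$. Since $q>3$, the
map $P$ is uniformly continuous. For $A\in\cA_k$, let $F_A$ be the mean of
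$\nabla y$ on $A$, and let $G_A\in K$ be the value of $P$ at the center of $A$.
We put $(F_k,G_k)\coloneqq(F_A,G_A)$ on each $A\in\cA_k$, and
$(F_k,G_k)\coloneqq(\nabla y,P)$ on $\Omega\setminus U_k$. Then
\begin{equation}\label{eq:frozen}
\|F_k-\nabla y\|_2\to0,\qquad G_k\to P\ \text{ uniformly}.
\end{equation}
The first limit holds because averaging on the cubes is a contraction of $L^2$
that tends to the identity on the dense subspace of uniformly continuous
functions.

On the space $V_k$, the least stiff energy can be computed cube by cube.

\begin{lemma}\label{stm:Riemann}
For every mesoscale,
\[
M_k\coloneqq\inf_{w\in V_k}\io\chi^1_kW^1\big((F_k+\nabla w)G_k^{-1}\big)\dd x
\ \longrightarrow\ \io\Whom(\nabla y,P)\dd x .
\]
\end{lemma}

\begin{proof}
The restrictions of $w$ to different cubes can be chosen independently. On
$A=r_k(t+Q)$ we substitute $x=r_kt+\eps_kz$ and $w(x)=\eps_k\phi(z)$. By
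\eqref{eq:periodic} and the periodicity of $E^1$, the infimum on $A$ is
$|A|\,m_{n_k}(F_A,G_A)$. Therefore
\[
M_k=\int_{U_k}m_{n_k}(F_k,G_k)\dd x
+\int_{\Omega\setminus U_k}\chi^1_kW^1(\nabla yP^{-1})\dd x .
\]
By Lemma~\ref{stm:cell} and \eqref{eq:frozen}, the functions $m_{n_k}(F_k,G_k)$
converge in measure to $\Whom(\nabla y,P)$. They are bounded by $C(1+|F_k|^2)$,
so they converge in $L^1(\Omega)$ by Vitali's theorem. Since
$|\Omega\setminus U_k|\to0$, the claim follows.
\end{proof}

The next two lemmas lead from weakly vanishing sequences to $V_k$ and back. The
first one serves for the lower bound, the second one for the upper bound.

\begin{lemma}\label{stm:localize}
Let $u_k\wto0$ in $W^{1,2}(\Omega;\R^3\times\R^3)$. Along a subsequence, there
exist a mesoscale, maps $u'_k\in V_k\times V_k$, and sets $N_k\subset\Omega$
with $|N_k|\to0$ such that $\{\nabla u'_k\}$ is $2$-equiintegrable and
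$\nabla u'_k=\nabla u_k$ a.e.\ in $\Omega\setminus N_k$.
\end{lemma}

\begin{proof}
Take a subsequence and maps $\bar u_k$ as in Lemma~\ref{stm:FMP}. The
differences $\bar u_k-u_k$ have gradients bounded in $L^2$ and vanish on at
least half of $\Omega$, so they are bounded in $W^{1,2}$ by Poincar\'e's
inequality. They also tend to zero in measure. Rellich's theorem, applied to
them and to $u_k$, gives $\|\bar u_k\|_2\to0$. Put
\[
\delta_k\coloneqq(\|\bar u_k\|_2+\eps_k)^{1/3},\qquad
n_k\coloneqq\lceil\delta_k/\eps_k\rceil .
\]
Then $n_k\ge\eps_k^{-2/3}$ and $\delta_k\le r_k\le\delta_k+\eps_k$, so we have
defined a mesoscale. Let
\[
\eta_k(x)\coloneqq\min\big\{1,\delta_k^{-2}\dist(x,\R^3\setminus U_k)\big\},
\qquad u'_k\coloneqq\eta_k\bar u_k .
\]
As $\eta_k$ vanishes outside $U_k$, and in particular on the faces of the cubes,
$u'_k\in V_k\times V_k$. Moreover
\[
\|\nabla u'_k-\eta_k\nabla\bar u_k\|_2\le\delta_k^{-2}\|\bar u_k\|_2
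\le\delta_k\to0,
\]
so $\{\nabla u'_k\}$ is $2$-equiintegrable. Outside
$N_k\coloneqq\{x\in\Omega:\eta_k<1\text{ or }\bar u_k\ne u_k\}$ the maps $u'_k$
and $u_k$ agree, and hence their gradients agree almost everywhere. Finally,
\[
|N_k|\le|\Omega\setminus U_k|+6|\Omega|\,\delta_k^2/r_k
+|\{\bar u_k\ne u_k\}|\to0.\qedhere
\]
\end{proof}

\begin{lemma}\label{stm:fill}
Fix a mesoscale, and let $z_k\in V_k$ satisfy $\|\chi^1_k\nabla z_k\|_2\le C$.
Then there are maps $w_k\wto0$ in $W^{1,2}(\Omega;\R^3)$, with compact support
in $\Omega$, such that $w_k=z_k$ a.e.\ in $\Omega^1_k$.
\end{lemma}

\begin{proof}
Let $\hat z_k$ be the extension of $z_k|_{\Omega\cap\eps_kE^1}$ given by
Lemma~\ref{stm:ACDP}. Since $z_k=0$ outside $U_k$, \eqref{eq:periodic} yields
$\int_{\{d>\kappa\eps_k\}}|\nabla\hat z_k|^2\dd x\le C$.

We claim that $\hat z_k$ is of order $r_k$ in $L^2(\{d>2r_k\})$. Being connected
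and periodic, $E^1$ meets the plane $\{x_1=0\}$. Being open as well, it meets
the face $\{0\}\times(0,1)^2$ in a set of area $\sigma>0$. Let $A$ be any grid
cube that meets $\{d>2r_k\}$, so that $\overline A\subset\{d>\kappa\eps_k\}$ for
large $k$. The trace of $z_k$ on $\partial A$ is zero. Hence the trace of
$\hat z_k$ vanishes on $\partial A\cap\eps_kE^1$, a set of area at least
$\sigma r_k^2$.

Now, if $u\in W^{1,2}(Q;\R^3)$ has mean $a$ and vanishes on a part of
$\partial Q$ of area at least $\sigma$, the trace and Poincar\'e inequalities give
\[
\sigma|a|^2+\int_Q|u-a|^2\dd x
\le\int_{\partial Q}|u-a|^2\dd\mathcal H^2+\int_Q|u-a|^2\dd x
\le C\int_Q|\nabla u|^2\dd x .
\]
After rescaling we get
$\int_A|\hat z_k|^2\dd x\le Cr_k^2\int_A|\nabla\hat z_k|^2\dd x$, and summing
over $A$ proves the claim:
\[
\int_{\{d>2r_k\}}|\hat z_k|^2\dd x\le Cr_k^2 .
\]

Set $\zeta_k\coloneqq\min\{1,(d/r_k-2)^+\}$ and $w_k\coloneqq\zeta_k\hat z_k$.
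Since $|\nabla\zeta_k|\le1/r_k$, we have $\|w_k\|_2\le Cr_k$ and
$\|\nabla w_k\|_2\le C$, whence $w_k\wto0$. By \eqref{eq:periodic},
$w_k=\zeta_kz_k$ a.e.\ in $\Omega^1_k$. Lastly, $\zeta_kz_k=z_k$ because
$\zeta_k=1$ on $U_k$.
\end{proof}

\section{\texorpdfstring{$\Gamma$}{Gamma}-limit of the elastic energy}
\label{sec:elastic}

In this section $\eps_k\to0$ and
$(y,P)\in W^{1,2}(\Omega;\R^3)\times W^{1,q}(\Omega;K)$ are fixed. We denote the
first two integrals in \eqref{eq:Jeps} by $\cE^0_\eps$ and $\cE^1_\eps$, and
their sum by $\cE_\eps$. With $\mu$ as in \eqref{eq:mu}, the limit will be
\[
\cE(y,P)\coloneqq\theta_0\,\mu\,|\Omega|+\io\Whom(\nabla y,P)\dd x .
\]

\subsection{Lower bound}

\begin{proposition}\label{stm:lower}
If $y_k\to y$ in the sense of extensions and $P_k\in W^{1,q}(\Omega;K)$ converge
uniformly to $P$, then $\cE(y,P)\le\liminf_{k}\cE_k(y_k,P_k)$.
\end{proposition}

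\begin{proof}
We may assume that the lower limit is a finite limit, so that we are free to
extract subsequences. Let $\tilde y_k$ be as in Definition~\ref{def:ext}. The
maps $y_k-\tilde y_k$ are bounded in $L^2$ and vanish on $\Omega^1_k$, and
$\|\eps_k\chi^0_k\nabla y_k\|_2\le C$ by \eqref{eq:growth}. Therefore
\[
u_k\coloneqq\big(\tilde y_k-y,\ \eps_k(y_k-\tilde y_k)\big)\wto0
\quad\text{in }W^{1,2}(\Omega;\R^3\times\R^3).
\]
Lemma~\ref{stm:localize} provides a mesoscale, sets $N_k$ with $|N_k|\to0$, and
maps $u'_k=(w_k,v_k)\in V_k\times V_k$ with $2$-equiintegrable gradients, such
that
\begin{alignat}{2}
&\nabla y_k=\nabla y+\nabla w_k\ \text{ and }\ \nabla v_k=0
&\qquad&\text{a.e.\ in }\Omega^1_k\setminus N_k,\label{eq:on1}\\
&\eps_k\nabla y_k=\nabla v_k+\eps_k\nabla\tilde y_k
&&\text{a.e.\ in }\Omega^0_k\setminus N_k.\label{eq:on0}
\end{alignat}
Since $\|\eps_k\nabla\tilde y_k\|_2\to0$, both $\{\nabla y+\nabla w_k\}$ and
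$\{\nabla v_k+\eps_k\nabla\tilde y_k\}$ are $2$-equiintegrable. By
\eqref{eq:growth}, the energy of these two fields on $N_k$ tends to zero, while
the energy of $y_k$ on $N_k$ is nonnegative.

\smallskip\noindent\textsc{\underline{The stiff phase}}

\noindent
The last observation and \eqref{eq:on1} give the first line below, and
\eqref{eq:frozen} and Lemma~\ref{stm:perturb}(1) give the second:
\begin{equation}\label{eq:low1}
\begin{aligned}
\cE^1_k(y_k,P_k)
&\ge\io\chi^1_kW^1\big((\nabla y+\nabla w_k)P_k^{-1}\big)\dd x+o(1)\\
&=\io\chi^1_kW^1\big((F_k+\nabla w_k)G_k^{-1}\big)\dd x+o(1)\ \ge\ M_k+o(1).
\end{aligned}
\end{equation}

\smallskip\noindent\textsc{\underline{The soft phase}}

\noindent
In the same way, using \eqref{eq:on0} and both items of Lemma~\ref{stm:perturb},
\begin{align*}
\cE^0_k(y_k,P_k)
&\ge\io\chi^0_kW^0_k\big((\nabla v_k+\eps_k\nabla\tilde y_k)P_k^{-1}\big)\dd x+o(1)\\
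&=\io\chi^0_kW^0(\nabla v_kG_k^{-1})\dd x+o(1).
\end{align*}
Since $W^0\ge\cQ W^0\ge0$ and $\chi^0_k=1-\chi^1_k$, the last integral is at least
\[
\sum_{A\in\cA_k}\int_A\cQ W^0(\nabla v_kG_A^{-1})\dd x
-\int_{U_k\cap\Omega^1_k}\cQ W^0(\nabla v_kG_k^{-1})\dd x .
\]
The sum is at least $\mu|U_k|$ by \eqref{eq:qc}, because $v_k\in V_k$. In the
subtracted term the integrand equals $\mu$ outside $N_k$, by \eqref{eq:on1}. In
view of \eqref{eq:periodic}, that term is at most
$\theta_1\mu|U_k|+C\int_{N_k}(1+|\nabla v_k|^2)\dd x$. Hence
\begin{equation}\label{eq:low0}
\cE^0_k(y_k,P_k)\ge(1-\theta_1)\,\mu\,|U_k|+o(1)=\theta_0\,\mu\,|\Omega|+o(1).
\end{equation}
It remains to add \eqref{eq:low1} and \eqref{eq:low0} and to apply
Lemma~\ref{stm:Riemann}.
\end{proof}

\subsection{Upper bound}

\begin{proposition}\label{stm:upper}
There exist $y_k\to y$ in the sense of extensions, with $y_k=y$ near
$\partial\Omega$, such that $\limsup_k\cE_k(y_k,P)\le\cE(y,P)$.
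\end{proposition}

\begin{proof}
Take any mesoscale, for instance $n_k=\lceil\eps_k^{-1/2}\rceil$.

\smallskip\noindent\textsc{\underline{The stiff phase}}

\noindent
Choose $z_k\in V_k$ that attains the infimum $M_k$ up to $1/k$. Since $\{M_k\}$
is bounded, \eqref{eq:growth} gives $\|\chi^1_k\nabla z_k\|_2\le C$. Let
$w_k\wto0$ be given by Lemma~\ref{stm:fill}. As $\nabla w_k=\nabla z_k$ a.e.\ in
$\Omega^1_k$,
\begin{equation}\label{eq:up1}
\io\chi^1_kW^1\big((F_k+\nabla w_k)G_k^{-1}\big)\dd x\le M_k+1/k .
\end{equation}

\smallskip\noindent\textsc{\underline{The soft phase}}

\noindent
Let $\mu_k\coloneqq\cQ W^0_k(0)\le c_2$. For each $\psi\in W^{1,2}_0(Q;\R^3)$ we
have $\mu_k\le\int_QW^0_k(\nabla\psi)\dd z$, and the right-hand side tends to
$\int_QW^0(\nabla\psi)\dd z$ by dominated convergence. Thus
$\limsup_k\mu_k\le\mu$. For each $A\in\cA_k$, formula \eqref{eq:Dac} provides
$\psi_A\in W^{1,2}_0(Q^0;\R^3)$ with
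\[
\int_{Q^0}W^0_k(\nabla\psi_AG_A^{-1})\dd z\le\theta_0\mu_k+1/k .
\]
By \eqref{eq:growth} and Poincar\'e's inequality,
$\|\psi_A\|_{W^{1,2}(Q^0)}\le C$ uniformly in $A$ and $k$. Define
$v_k(x)\coloneqq\psi_A(x/\eps_k-t)$ on each of the $n_k^3$ inclusions
$\eps_k(t+Q^0)$ contained in a cube $A\in\cA_k$, and $v_k\coloneqq0$ elsewhere.
Then $v_k\in W^{1,2}(\Omega;\R^3)$ vanishes on $\Omega^1_k$ and outside $U_k$. A
change of variables gives $\|v_k\|_2+\|\eps_k\nabla v_k\|_2\le C$ and
\begin{equation}\label{eq:up0}
\io\chi^0_kW^0_k(\eps_k\nabla v_kG_k^{-1})\dd x
\le(\theta_0\mu_k+1/k)\,|\Omega|+c_2|\Omega\setminus U_k| .
\end{equation}

\smallskip\noindent\textsc{\underline{The recovery sequence}}

\noindent
Put $y_k\coloneqq y+w_k+v_k$. These maps equal $y$ near $\partial\Omega$, are
bounded in $L^2$, and agree on $\Omega^1_k$ with
$\tilde y_k\coloneqq y+w_k\wto y$. So $y_k\to y$ in the sense of extensions.
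Furthermore, $\nabla y_k=\nabla y+\nabla w_k$ a.e.\ in $\Omega^1_k$, and
$\|\eps_k\nabla y_k-\eps_k\nabla v_k\|_2\to0$. By \eqref{eq:frozen} and
Lemma~\ref{stm:perturb}(1), the energies $\cE^1_k(y_k,P)$ and $\cE^0_k(y_k,P)$
differ by $o(1)$ from the left-hand sides of \eqref{eq:up1} and \eqref{eq:up0},
respectively. The claim follows from Lemma~\ref{stm:Riemann} and from
$\limsup_k\mu_k\le\mu$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

Only the terms that depend on the plastic strain alone are left.

\begin{proof}[Proof of Theorem~\ref{stm:main}]
The limit $\Whom$ exists by Lemma~\ref{stm:cell}. By \eqref{eq:mu} and
$\theta_0+\theta_1=1$, on $W^{1,2}(\Omega;\R^3)\times W^{1,q}(\Omega;K)$ we have
\[
\cJ_k(y,P)-\cE_k(y,P)=\io\big[H(P)+|\nabla P|^q\big]\dd x=\cJ(y,P)-\cE(y,P).
\]

To prove (1), we may pass to a subsequence and assume that $\cJ_k(y_k,P_k)$ is
bounded and converges. Then $\{P_k\}$ is bounded in $W^{1,q}$ and takes values
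in the closed set $K$. Hence $P\in W^{1,q}(\Omega;K)$ and
$\nabla P_k\wto\nabla P$ in $L^q$, so that
$\io|\nabla P|^q\dd x\le\liminf_k\io|\nabla P_k|^q\dd x$. Moreover,
$H(P_k)\to H(P)$ uniformly by \ref{H}. Together with
Proposition~\ref{stm:lower}, this gives (1).

In (2) we take $P_k\coloneqq P$. If $\cJ(y,P)=+\infty$ we let $y_k\coloneqq y$,
and otherwise we take $y_k$ from Proposition~\ref{stm:upper}.
\end{proof}

\begin{remark}
The recovery sequence changes neither $P$ nor the values of $y$ near
$\partial\Omega$, so the theorem persists under Dirichlet conditions on either
variable. One may also add any functional of $P$ that is continuous under
uniform convergence, such as the dissipation considered in
\cite[Section~6.3]{DGP}.
\end{remark}

\begin{remark}
When the soft phase crosses the faces of the periodicity cells, a map that
vanishes on $\Omega^1_k$ need not have zero trace on the boundary of each single
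inclusion $\eps_k(t+Q^0)$. This causes no difficulty in
Proposition~\ref{stm:lower}, because \eqref{eq:qc} is applied on grid cubes and
not on inclusions.
\end{remark}

\end{document}
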